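\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\CC{\mathbb C}
\def\DD{\mathbb D}
\def\BB{\mathbb B}
\def\Span{\operatorname{span}}
\def\vol{\operatorname{vol}}

\title[The Bergman metric on $\CC$-convex domains]
{A short proof of the estimate for the Bergman metric on
$\CC$-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} The Nikolov--Pflug--Zwonek estimate for the Bergman
metric of a $\CC$-convex domain is deduced from a single extremal
choice of coordinates: among the linear forms omitting the value $1$
on the domain, one takes $n$ forms with the largest determinant.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $D$ be a domain in $\CC^n,$ $z\in D,$ and
$X\in\CC^n\setminus\{0\}.$ Write $\|\cdot\|_D$ for the norm of
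$L^2(D)$ and put
\begin{align*}
K_D(z)&=\sup\{|f(z)|^2:f\in\mathcal O(D),\ \|f\|_D\le1\},\\
M_D(z;X)&=\sup\{|f'(z)X|:f\in\mathcal O(D),\ \|f\|_D\le1,\ f(z)=0\},\\
d_D(z,X)&=\inf\{|\lambda|:\lambda\in\CC,\ z+\lambda X\notin D\}.
\end{align*}
Where $K_D>0,$ the Bergman metric is $B_D=M_D/\sqrt{K_D}.$ With $\DD$
the unit disc, the Carath\'eodory and Kobayashi metrics are (cf.
\cite{JP})
\begin{align*}
\gamma_D(z;X)&=\sup\{|g'(z)X|:g\in\mathcal O(D,\DD),\ g(z)=0\},\\
\kappa_D(z;X)&=\inf\{\alpha>0:\exists\,\psi\in\mathcal O(\DD,D),\
\psi(0)=z,\ \alpha\psi'(0)=X\}.
\end{align*}

The domain $D$ is {\it $\CC$-convex} if each complex line meeting it
does so in a connected and simply connected set. We need three
textbook facts, all of which enter the original proof as well.
\begin{itemize}
\item[(F1)] Each point outside a $\CC$-convex domain lies on an
affine complex hyperplane missing the domain
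\cite[Theorem 2.3.9]{APS}.
\item[(F2)] A non-zero linear form maps a $\CC$-convex domain onto a
simply connected planar domain \cite[Theorem 2.3.6]{APS}.
\item[(F3)] A simply connected domain $G\subset\CC$ with $0\in G$ and
$1\notin G$ admits a conformal map $\varphi$ onto $\DD$ with
$\varphi(0)=0$ and $|\varphi'(0)|\ge1/4$ (the Riemann mapping theorem
and the Koebe quarter theorem).
\end{itemize}

{\bf (A)} Our aim is a simple proof of the main result of Nikolov,
Pflug and Zwonek \cite[Theorem 12]{NPZ2}. It consists of the next
theorem and its corollary. The convex case goes back to \cite{NP}.

\begin{theorem}\label{main} If a $\CC$-convex domain $D\subset\CC^n$
contains no complex line, then $K_D>0$ and, for all $z\in D$ and
$X\neq0,$
$$B_D(z;X)\,d_D(z,X)\le c_n:=\sqrt{\frac{n\,8^n(2n+2)!}{6}}.$$
\end{theorem}

\begin{corollary}\label{comp} On such a domain
$\kappa_D/4\le B_D\le4c_n\gamma_D.$
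\end{corollary}

The argument in \cite{NPZ2}, which gives the constant $\sqrt n\,c_n,$
has four stages. An orthonormal ``minimal basis'' is built by
induction. A lemma shows that $D$ contains the convex hull of the
corresponding coordinate discs. Supporting hyperplanes are put in
triangular form to estimate $K_D.$ Finally, $M_D$ is estimated by
shears depending on $X$ and two more applications of the lemma.

Nikolov and Andreev \cite{NA} later replaced the last stage by an
inequality for the squeezing function. Their proof takes over the
basis, the lemma and the triangular matrix, and it also needs a bound
for the inverse of that matrix (see \cite{BN} for a quantitative
version). A lower bound for $K_D$ can alternatively be drawn from the
multidimensional Suita inequality of B\l ocki and Zwonek \cite{BZ},
which rests on $L^2$ estimates for $\bar\partial.$

The proof below uses no minimal basis, convex hull lemma, triangular
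matrix, shear, squeezing function or $\bar\partial$-estimate. Instead
of selecting boundary points one after another, we select $n$
hyperplanes at once by maximizing a determinant. The resulting
coordinates serve for both $K_D$ and $M_D,$ and for all $X.$

Maximizing a determinant is the classical way to prove Auerbach's
lemma on normed spaces (cf. \cite[Proposition 1.c.3]{LT}). The
embedding of $D$ in a product of its projections is taken from
\cite{NPZ1}. Its combination with the Koebe theorem, and the
comparison with the $\ell^1$-ball, are taken from \cite{NP,NPZ2}. What
we add is the application of Auerbach's choice to the dual complement
of $D.$
\smallskip

{\bf (B)} Although Theorem \ref{main} no longer depends on the
estimates of \cite{NPZ2} in terms of a minimal basis, these are easily
recovered. An orthonormal basis $e_1,\dots,e_n$ is {\it minimal} at
$z,$ with radii $d_1,\dots,d_n>0,$ if for each $j$ the point
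$z+d_je_j$ is a nearest point to $z$ in
$(z+\Span(e_j,\dots,e_n))\setminus D.$

\begin{proposition}\label{min} Let $D$ be as in Theorem \ref{main},
let $e_1,\dots,e_n$ be minimal at $z\in D,$ and let
$X=\sum X_je_j\neq0.$ Then
$$\frac1{(16\pi)^n}\le K_D(z)(d_1\cdots d_n)^2\le
\frac{(2n)!}{(2\pi)^n},$$
$$\frac1{d_D(z,X)}\le\sum_{j=1}^n\frac{|X_j|}{d_j}\le
\frac{2^n-1}{d_D(z,X)}.$$
\end{proposition}

The first line is \cite[Theorem 13]{NPZ2}. The second, together with
Theorem \ref{main} and \eqref{chain} below, shows that $\gamma_D,$
$\kappa_D$ and $B_D$ are comparable with $\sum|X_j|/d_j$ up to
constants depending only on $n,$ which is
\cite[Proposition 14]{NPZ2}. The constant $2^n-1$ appears in
\cite{GN} (see also \cite{BN}).

\section{Proofs}

After a translation we always have $z=0.$ The {\it dual complement} of
$D$ (cf. \cite{APS}) is
$$D^\ast=\{\ell:\CC^n\to\CC\text{ linear}:1\notin\ell(D)\}.$$
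If $\ell\in D^\ast$ and $\ell(X)\ne0,$ then $X/\ell(X)\notin D.$ Thus
\begin{equation}\label{one}
|\ell(X)|\le1/d_D(0,X),\qquad\ell\in D^\ast,\ X\neq0.
\end{equation}
A hyperplane missing $0$ has an equation $\ell=1,$ so (F1) reads
\begin{equation}\label{two}
w\notin D\ \Longrightarrow\ \ell(w)=1\text{ for some }\ell\in D^\ast.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The set $D^\ast$ is bounded by \eqref{one}. It is closed: if
$\ell(w)=1$ with $w\in D,$ then any form $m$ near $\ell$ takes the
value $1$ at $w/m(w)\in D.$ It spans the dual space, since a line
annihilated by all of $D^\ast$ would lie in $D$ by \eqref{two}.

Hence $|\det(\ell_1,\dots,\ell_n)|$ attains a positive maximum over
$(D^\ast)^n,$ say at $L=(\ell_1,\dots,\ell_n).$ Replacing $(D,X)$ by
$(L(D),LX)$ does not affect the assertion, so we may assume that
$\ell_j(w)=w_j.$ Let $\ell=\sum a_j\ell_j\in D^\ast.$ Substituting
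$\ell$ for $\ell_j$ multiplies the determinant by $a_j,$ so
$|a_j|\le1.$ Therefore $|\ell(w)|\le\sum|w_j|$ for all
$\ell\in D^\ast,$ and \eqref{two} gives
$$E:=\{w\in\CC^n:|w_1|+\dots+|w_n|<1\}\subset D.$$

The monomials are orthogonal in $L^2(E).$ Thus, for
$f\in\mathcal O(D),$
$$\|f\|_D^2\ge\|f\|_E^2\ge
b_n\sum_{j=1}^n\Big|\frac{\partial f}{\partial w_j}(0)\Big|^2,\qquad
b_n:=\|w_1\|_E^2=\frac{6(2\pi)^n}{(2n+2)!}.$$
By \eqref{one}, $|X_j|=|\ell_j(X)|\le1/d_D(0,X).$ The Cauchy--Schwarz
inequality now yields
\begin{equation}\label{M}
M_D(0;X)\,d_D(0,X)\le\sqrt{n/b_n}.
\end{equation}

By (F2), we may take $\varphi_j:\ell_j(D)\to\DD$ as in (F3). The map
$\Phi(w)=(\varphi_1(w_1),\dots,\varphi_n(w_n))$ sends $D$ injectively
into $\DD^n.$ Its Jacobian $h=\det\Phi'$ therefore satisfies
$\|h\|_D^2=\vol\Phi(D)\le\pi^n,$ while $|h(0)|\ge4^{-n}.$ Hence
\begin{equation}\label{K}
K_D(0)\ge(16\pi)^{-n}.
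\end{equation}
By \eqref{M} and \eqref{K},
$B_D(0;X)\,d_D(0,X)\le\sqrt{n(16\pi)^n/b_n}=c_n.$
\end{proof}

\begin{proof}[Proof of Corollary \ref{comp}]
In view of Theorem \ref{main}, it suffices to check the known
inequalities (see \cite[Proposition 1]{NPZ2} and \cite{JP})
\begin{equation}\label{chain}
\frac1{4d_D(0,X)}\le\gamma_D(0;X)\le\kappa_D(0;X)\le\frac1{d_D(0,X)},
\qquad\gamma_D\le B_D.
\end{equation}
Pick $\lambda$ with $|\lambda|=d_D(0,X)$ and $\lambda X\notin D,$ then
$\ell\in D^\ast$ with $\ell(\lambda X)=1,$ and then
$\varphi:\ell(D)\to\DD$ as in (F3). The function $\varphi\circ\ell$
gives the first inequality. The Schwarz lemma gives the second, and
the disc $\zeta\mapsto\zeta d_D(0,X)X$ gives the third. For the last
one, test $M_D$ on the products $fg,$ where $f$ and $g$ are
competitors for $K_D$ and $\gamma_D,$ respectively.
\end{proof}

\begin{proof}[Proof of Proposition \ref{min}]
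After a unitary map, $e_1,\dots,e_n$ is the standard basis. Put
$p=d_1\cdots d_n.$ By \eqref{one}, $|\ell(e_j)|\le1/d_j$ for
$\ell\in D^\ast.$ So, by \eqref{two}, $D$ contains the balanced domain
$\{\sum|w_j|/d_j<1\},$ whose volume is $(2\pi)^np^2/(2n)!.$ This gives
$1/d_D(0,X)\le\sum|X_j|/d_j$ and, by the mean value inequality, the
upper bound for $K_D(0).$

For the other two bounds we use the triangular system of \cite{NPZ2}.
By \eqref{two}, there are $m_j\in D^\ast$ with $m_j(e_j)=1/d_j.$ By
\eqref{one}, $m_j$ has norm at most $1/d_j$ on $\Span(e_j,\dots,e_n),$
which forces $m_j(e_k)=0$ for $k>j.$ The maximizer $L$ from the proof
of Theorem \ref{main} thus satisfies
$|\det L|\ge|\det(m_1,\dots,m_n)|=1/p.$ Since \eqref{K} was proved for
$L(D),$ we get
$$K_D(0)=|\det L|^2K_{L(D)}(0)\ge(16\pi)^{-n}p^{-2}.$$
Finally, let $S_j=\sum_{k\le j}|X_k|/d_k$ and $S_0=0.$ Then
$|X_j|/d_j\le|m_j(X)|+S_{j-1}.$ Hence $S_j\le2S_{j-1}+1/d_D(0,X),$ and
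so $S_n\le(2^n-1)/d_D(0,X).$
\end{proof}

\noindent{\bf Remark.} Let $\BB_n$ be the Euclidean unit ball. The
squeezing function $s_D(z)$ is the supremum of those $r$ for which
some injective holomorphic map $F:D\to\BB_n$ has $F(z)=0$ and
$F(D)\supset r\BB_n.$ For $D$ as in Theorem \ref{main}, the lower
bound for $s_D$ in \cite[Theorem 1.2]{BN} has order $n^{-1/2}2^{-n}.$
The coordinates in the proof of Theorem \ref{main} give
$$s_D\ge\frac1{4n+2\sqrt n}.$$
Indeed, $|\varphi_j^{-1}(t)|\le4|t|/(1-|t|)^2$ on $\DD$ by the Koebe
growth theorem. If $r=1/(4\sqrt n+2)$ and $\zeta\in r\BB_n,$ then
$$\sum_{j=1}^n|\varphi_j^{-1}(\zeta_j)|\le\frac{4\sqrt n\,r}{(1-r)^2}
=\frac{1-2r}{(1-r)^2}<1.$$
So $r\BB_n\subset\Phi(E)\subset\Phi(D)\subset\sqrt n\,\BB_n,$ and we
may take $F=\Phi/\sqrt n.$

\end{document}
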